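# Exact Band-Edge Green Functions and Long-Wavelength Response of the 1/r Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamics of the one-dimensional $1/r$ Hubbard model at arbitrary on-site energy $U>0$. The equations of motion of the electron operators at the two band edges are solved exactly. For the eigenstate that joins the Fermi sea to the Gutzwiller-Jastrow wavefunction, we obtain the band-edge Green functions and the charge and spin structure factors at wave number $\pm2\pi/L$. The formulas hold at all frequencies, on any ring of $L$ sites, and at every unpolarized filling up to one electron per site. At half filling the self-energy is algebraic, and it acquires a midgap pole of weight $(U^2-W^2)/4$ when $U$ exceeds the bandwidth $W$. At $U=W$ the long-wavelength fluctuations are enhanced by a factor $\ln L$.

---

Lattice models with long range couplings, beginning with the Haldane-Shastry chain [1], are among the few interacting systems whose correlation functions can be found in closed form. The Hubbard model with $1/r$ hopping of Gebhard and Ruckenstein [2] is of special interest, because it has a Mott transition at a finite coupling.

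Its spectrum was conjectured in Ref. [2]. The thermodynamics and the low-frequency charge response were deduced from that conjecture in Ref. [3]. Wang, Zhong and Coleman [4] constructed exact Gutzwiller-Jastrow eigenfunctions at $U=\infty$, and left the wavefunctions and susceptibilities at finite $U$ as open problems. Göhmann and Inozemtsev [5] found a Yangian symmetry for all $U$. The momentum distribution and the static structure factor have been studied perturbatively and numerically [6,7]. To our knowledge, no dynamical correlation function of the model has been obtained over the whole frequency range at finite $U$.

Here we compute several such functions. Equations (11) and (12) give the band-edge Green functions in any state, and they show a hard gap of width $|U-W|$ at every temperature. For the finite-$U$ continuation of the Gutzwiller-Jastrow ground state, all their weights are given by Eqs. (14) and (18). The complete charge and spin spectra at the longest wavelength are given by Eqs. (21) and (23). Our tool is the Onsager algebra [8,9]. The idea of letting this algebra act on a local operator is due to Baxter and to Iorgov *et al.* [10], who used it for the chiral Potts chain. The conjectured spectrum is not assumed anywhere.

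The hopping amplitude is $t_{ij}=it(-1)^{i-j}/d(i-j)$ with $d(r)=(L/\pi)\sin(\pi r/L)$. The boundary condition is periodic for odd $L$ and antiperiodic for even $L$. The one-particle levels are equally spaced by $W/L$, where $W=2\pi|t|$. We label them $k=0,\dots,L-1$ in increasing order and measure energies from the lowest one. Then

$$H=\frac WL\,T+UD,\qquad T=\sum_{k\sigma}k\,n_{k\sigma},\qquad D=\frac1L\sum_{k+l\equiv k'+l'}c^\dagger_{k'\uparrow}c_{k\uparrow}c^\dagger_{l'\downarrow}c_{l\downarrow},\tag{1}$$

where $D$ counts doubly occupied sites and the congruence is modulo $L$. We write $D=D_-+D_0+D_+$ according to whether $k'+l'-k-l$ is $-L$, $0$ or $L$.

Thus $D$ changes $T$ by $0$ or $\pm L$. Since $T$ moves one electron, it changes $D$ by $0$ or $\pm1$. These facts are the Dolan-Grady relations [8],

$$[T,[T,[T,D]]]=L^2[T,D],\qquad [D,[D,[D,T]]]=[D,T].\tag{2}$$

Their finite-dimensional irreducible representations, which we call multiplets, have been classified [9]. Up to additive constants, each is a tensor product of spins with

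$$T/L=\sum_iJ_i^z,\qquad D=\sum_i\left[\cos\theta_i\,J_i^z+\tfrac12\sin\theta_i\,(J_i^++J_i^-)\right],$$

where the complex numbers $\cos\theta_i\ne\pm1$ are distinct.

In our case $T$ and $D$ are Hermitian, so the Fock space is an orthogonal sum of multiplets. The term $e_i=\frac12\sin\theta_iJ_i^+$ of $D_+$ has eigenvalue $\cos\theta_i$ under commutation with $D_0$, so $\cos\theta_i$ is real. Also $[e_i,e_i^\dagger]=\frac12\sin^2\theta_iJ_i^z$, and taking the trace against $J_i^z$ gives $\sin^2\theta_i>0$. Putting $\cos\theta=1-2x/L$, we have on the whole Fock space

$$\frac TL=T_c+\sum_xJ_x^z,\qquad D=D_c+\sum_x\Big[\Big(1-\frac{2x}L\Big)J_x^z+\frac{\sqrt{x(L-x)}}{L}(J_x^++J_x^-)\Big].\tag{3}$$

Here $x$ runs over a finite subset of $(0,L)$, the $\mathbf J_x$ are commuting spins, and $T_c,D_c$ are constant on each multiplet. Each $J_x^+$ is a linear combination of the iterated commutators of $D_0$ with $D_+$.

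In $H$, the spin $\mathbf J_x$ feels a field of magnitude $\Delta_x$, tilted from the $z$ axis by an angle $\vartheta_x$. We define

$$\Delta_x=\sqrt{(W+U)^2-\frac{4UWx}L},\qquad E_x^\pm=\frac{W+U\pm\Delta_x}2,\qquad f_x=\sin^2\frac{\vartheta_x}2=\frac12-\frac{W+U-2Ux/L}{2\Delta_x}.\tag{4}$$

We also use these definitions at $x=0$ and $x=L$, with $f_L=\frac12$ if $U=W$.

To find how the electrons transform under these spins, we need a conserved quantity. For a function $\varphi$ on the integers let

$$V[\varphi]=\sum_{k+l=k'+l'}\varphi(k'-l)\,c^\dagger_{k'\uparrow}c_{k\uparrow}c^\dagger_{l'\downarrow}c_{l\downarrow},\qquad Y=V[\mathrm{sgn}]-T_\uparrow+T_\downarrow,\tag{5}$$

where $T_\sigma$ is the part of $T$ with spin $\sigma$. The Hermitian operator $Y$ is a momentum-space analogue of the Yangian generator of Ref. [5]. It clearly commutes with $T$. We now check that it commutes with $D$.

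After normal ordering, $[Y,D]$ has only two-body and three-body terms. For one up and one down electron, the range of $D$ consists of combinations of the states $\sum_{k+l=Q}c^\dagger_{k\uparrow}c^\dagger_{l\downarrow}|0\rangle$. These are annihilated by $Y$, because $\sum_{k+l=k'+l'}\mathrm{sgn}(k'-l)=k'-l'$. Hence the two-body terms vanish.

For the three-body terms, take a process $(k\uparrow,l_1\downarrow,l_2\downarrow)\to(k'\uparrow,l_1'\downarrow,l_2'\downarrow)$ with $k+l_1+l_2=k'+l_1'+l_2'+\nu L$. Let $V$ scatter $l_i$ into $l_j'$, while $D$ acts on the other down electron. The amplitudes in $LYD$ and $LDY$ are $\mathrm{sgn}(k'-l_i)$ and $\mathrm{sgn}(k-l_j')$ if the intermediate up-spin momentum lies in the band, and zero otherwise. They can be written as

$$M_{ij}=\mathrm{sgn}(k'-l_i)-\Big\lfloor\frac{k'+l_j'-l_i}L\Big\rfloor,\qquad M'_{ij}=\mathrm{sgn}(k-l_j')-\Big\lfloor\frac{k+l_i-l_j'}L\Big\rfloor.\tag{6}$$

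The coefficient of the process is proportional to $\sum_{ij}(-1)^{i+j}(M_{ij}-M'_{ij})$. The sign functions drop out, since each depends on only one index. The integer parts cancel, since $k+l_i-l'_j=k'+l'_{3-j}-l_{3-i}+\nu L$. Spin reversal sends $Y$ to $-Y$ and so covers the remaining terms. Therefore $[Y,D]=0$.

The operator $V[\delta_0]=N_\uparrow-S^+S^-$, with $\mathbf S$ the total electron spin, also commutes with $T$ and $D$. So does $C=V[\delta_0]-Y$. Since $LD_0=V[1]$, we find

$$LD_0-C=2V[\Theta]-T_\uparrow+T_\downarrow,\tag{7}$$

where $\Theta(r)$ is one for $r>0$ and zero otherwise. In $V[\Theta]$ we have $k'>l$ and $k>l'$, so the modes $(0,\uparrow)$ and $(L-1,\downarrow)$ do not occur in it.

Now introduce the edge operators $a_\sigma=c_{0\sigma}$ and $b_\sigma=c^\dagger_{L-1,\sigma}$. They commute with $D_+$, which never creates an electron with $k=0$ or destroys one with $k=L-1$. By (7), commuting $a_\uparrow$ or $b_\downarrow$ with $LD_0$ is the same, up to a multiple of the operator itself, as commuting it with $C$. Since $C$ commutes with $D_0$ and $D_+$, all their iterated commutators with $D_0$ still commute with $D_+$. Using spin reversal for the other two operators, we conclude that

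$$[J_x^+,a_\sigma]=[J_x^+,b_\sigma]=0\qquad\text{for all }x.\tag{8}$$

Commutation makes the space of operators a unitary representation of the $\mathbf J_x$, $T_c$ and $D_c$. Split $a_\sigma$ and $b_\sigma$ into isotypic components. By (8), each component is a product of spins $j_x$ polarized along $z$. Since $D$ measures every spin along a tilted axis, such a component changes $D$ by $2\sum_xj_x+1$ different amounts. An electron operator, however, changes $D$ by only two amounts. Hence $\sum_xj_x\le\frac12$.

The known changes of $T$ and $D$ then fix the components of $a_\sigma$, which we label by $x\in[0,L]$:

- For $0<x<L$, $a_{x\sigma}$ is the upper member of a doublet of $\mathbf J_x$ and commutes with the other spins. It changes $(T_c,D_c)$ by $(-\frac12,-\frac12)$.
- For $x=0$ and $x=L$, $a_{x\sigma}$ commutes with all spins. It changes $(T_c,D_c)$ by $(0,0)$ and $(0,-1)$, respectively.

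The components $b_{x\sigma}$ have the same description, with the changes of $(T_c,D_c)$ increased by $(1-1/L,\,1)$. In all cases

$$a_\sigma=\sum_xa_{x\sigma},\qquad b_\sigma=\sum_xb_{x\sigma},\qquad [LD_0,a_{x\sigma}]=-x\,a_{x\sigma}.\tag{9}$$

We call the set of eigenvalues of $J_x^z,T_c,D_c$ the weight of a vector or operator. For $x\ne y$, the weight of $a_xa_y^\dagger$, $b_xb_y^\dagger$ or $a_xb_y^\dagger$ determines the ordered pair $(x,y)$. The canonical anticommutation relations therefore imply that the corresponding anticommutators vanish separately.

There remains $\sum_x\hat w_x=1$, where $\hat w_x=\{a_{x\sigma},a^\dagger_{x\sigma}\}\ge0$. For a doublet, $\hat w_x$ is the sum of a singlet and a triplet of $\mathbf J_x$. No other term can cancel this triplet, so it is zero. Thus $\hat w_x$ commutes with $T$ and $D$, and the anticommutator restricted to the doublet is $\hat w_x$ times the scalar product.

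Resolved along the tilted field, $a_{x\sigma}$ has two parts, of squared norms $1-f_x$ and $f_x$. They lower the energy by $E_x^-$ and $E_x^+$. The same holds for $x=0,L$. This solves the equation of motion, and gives the operator identity

$$\{a_\sigma(t),a_\sigma^\dagger\}=\sum_x\hat w_x\left[(1-f_x)e^{-iE_x^-t}+f_xe^{-iE_x^+t}\right].\tag{10}$$

Likewise, the two parts of $b_{x\sigma}$ raise the energy by $E_x^+-W/L$ and $E_x^--W/L$.

In any state, let $w_x=\langle\hat w_x\rangle$ and $\tilde w_x=\langle\{b_{x\sigma},b^\dagger_{x\sigma}\}\rangle$. Let $\mu$ and $\tilde\mu$ be the probability measures with these masses at $s=x/L$, and put $u=z(W+U-z)/UW$. Then $(z-E_x^+)(z-E_x^-)=UW(s-u)$. The retarded Green functions at the bottom and the top of the band are

$$G(z)=\frac1W+\frac{(z-W)(z-W-U)}{UW^2}\int\frac{d\mu(s)}{u-s},\tag{11}$$

$$\tilde G\Big(z-\frac WL\Big)=-\frac1W-\frac{z(z-U)}{UW^2}\int\frac{d\tilde\mu(s)}{u-s}.\tag{12}$$

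At every temperature and filling, the spectral weight of $G$ therefore lies in the two Hubbard bands $[0,\min(U,W)]$ and $[\max(U,W),U+W]$.

We next determine the measures. Let $F$ be the Fermi sea with the modes $0,\dots,N-1$ doubly occupied, where $1\le N\le L/2$. For $2N$ electrons the minimum of $T$ is $T_F=N(N-1)$, and only $F$ attains it. For $2N+1$, $2N-1$ and $2N-2$ electrons the minima are $T_F+N$, $T_F-N+1$ and $T_F-2N+2$. From these minima,

$$b^\dagger_{y\tau}a_{x\sigma}F=0.$$

Moreover, $J_x^-$ lowers $T$ by $L$, so all $J^-_x$ annihilate $F$, $a_{x\sigma}F$, $b_{y\tau}F$ and $b_{y\tau}a_{x\sigma}F$. Each of these vectors, if not zero, is the lowest state of a multiplet. On them a doublet operator can only reduce the corresponding spin by $\frac12$.

Let $\mathcal M$ be the multiplet of $F$, with spins $j_x$. On $\mathcal M$ the operator $D$ takes $2\sum j_x+1$ values between $0$ and $N$, so $2\sum j_x\le N$. Every state of $\mathcal M$ has $w_x=\|a_{x\sigma}F\|^2$ and $\tilde w_x=\|b_{x\sigma}F\|^2$. By (9), $w_x$ can be read off by expanding $a_\uparrow F$ in eigenvectors of $D_0$.

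For this we use the boson-fermion correspondence [11]. Consider the states whose $T$ exceeds its minimum by $d\le\min_\sigma(N_\sigma,L-N_\sigma)$. They correspond exactly to polynomials of degree $d$ in power sums $P_r$ and $P'_r$, one family for each spin, with $\|P_r\|^2=\|P'_r\|^2=r$. On them

$$LD_0=N_\uparrow N_\downarrow+\sum_{r>0}r\Big(P_r\frac{\partial}{\partial P_r'}+P_r'\frac{\partial}{\partial P_r}\Big).\tag{13}$$

The state $a_\uparrow F$ has $d=N-1$. Up to sign, it is the part of degree $N-1$ of $\exp\sum_r(-1)^{r-1}P_r/r$.

Write $P_r$ as the sum of the orthogonal variables $(P_r\pm P_r')/2$, whose eigenvalues in (13) are $\pm r$. The exponential factorizes. The part of degree $i$ of either factor has squared norm $\gamma_i=4^{-i}\binom{2i}{i}$, the $i$th Taylor coefficient of $(1-v)^{-1/2}$. So $a_\uparrow F$ contains the eigenvalue $N^2-(2i+1)$ with weight $\gamma_i\gamma_{N-1-i}$, whereas $LD_0F=N^2F$. We obtain

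$$w_{2i+1}=\gamma_i\gamma_{N-1-i}\quad(0\le i<N),\qquad g(v)\equiv\sum_x\frac{w_x}{v-x}=\frac{\prod_{K=1}^{N-1}(v-2K)}{\prod_{K=1}^{N}(v-2K+1)}.\tag{14}$$

The second formula follows by comparing residues.

These $N$ nonzero weights saturate the bound $2\sum j_x\le N$. Hence $\mathcal M$ consists of one spin $\frac12$ at each point of $X=\{1,3,\dots,2N-1\}$, and $D$ ranges from $0$ to $N$ on it. The lowest eigenstate of $H$ in $\mathcal M$ and its energy are

$$\Psi=\prod_{x\in X}\left(\sqrt{1-f_x}-\sqrt{f_x}\,J_x^+\right)F,\qquad E_\Psi=\frac WLN(N-1)+\sum_{x\in X}E_x^-.\tag{15}$$

As $U\to0$, $\Psi$ tends to the Fermi sea. As $U\to\infty$, it tends to the projection of $F$ on $D=0$, a Gutzwiller-Jastrow function with the ground state energy of Ref. [4]. At every $U$, $E_\Psi$ is the ground state energy given in Ref. [2], up to our shift of the origin. We neither prove nor use the statement that no other level crosses it, which is part of the conjecture made there. All results below are exact for the eigenstate $\Psi$.

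The weights $\tilde w_y$ follow from an exchange relation. Let $m$ be a $2\times2$ matrix, either the identity (charge channel, $\epsilon=-1$) or traceless (spin channel, $\epsilon=+1$). Put $\kappa=\mathrm{Tr}\,m^\dagger m$ and

$$(b_ya_x)=\sum_{\tau\sigma}m_{\tau\sigma}b_{y\tau}a_{x\sigma},\qquad (a_xb_y)=\sum_{\tau\sigma}m_{\tau\sigma}a_{x\sigma}b_{y\tau},\qquad B_{xy}=(b_ya_x)+(b_xa_y).$$

Direct calculation from (1) gives

$$\{a_\sigma,b_\tau\}=0,\qquad \{[LD_0,a_\sigma],b_\tau\}=b_\tau a_\sigma-\delta_{\sigma\tau}\sum_{\sigma'} b_{\sigma'} a_{\sigma'}.$$

Contract these with $m$ and separate the weights, which here determine the unordered pair $\{x,y\}$. With $K_{xy}=(a_xb_y)+(b_ya_x)$, the result is $K_{xy}+K_{yx}=0$ and $-xK_{xy}-yK_{yx}=\epsilon B_{xy}$. Thus

$$(y-x)\left[(a_xb_y)+(b_ya_x)\right]=\epsilon B_{xy}.\tag{16}$$

In particular $(b_xa_x)=0$.

Define $p_{xy}=\|(b_ya_x)F\|^2/\kappa$. For $x\ne y$, anticommute $b_y^\dagger$ past $b_x$ and use $b_y^\dagger a_yF=0$. This shows that $(b_ya_x)F$ is orthogonal to $(b_xa_y)F$. Its scalar product with $(a_xb_y)F$ is $-\kappa w_x\tilde w_y$, because $b^\dagger_{y\tau}b_{y\tau'}F=\delta_{\tau\tau'}\tilde w_yF$ by the uniqueness of $F$, and similarly for $a_x$. Applying (16) to $F$ and taking the scalar product with $(b_ya_x)F$ gives

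$$(x-y+\epsilon)\,p_{xy}=(x-y)\,w_x\tilde w_y,\qquad \sum_yp_{xy}=w_x.\tag{17}$$

The sum rule follows from $b^\dagger_\tau a_{x\sigma}F=0$.

Since doublets can only reduce spins, $p_{xy}$ vanishes unless $x\in X$ and $y\in X\cup\{0,L\}$. Likewise $\tilde w_y$ vanishes outside $X\cup\{0,L\}$. Also $\tilde w_0=0$, because the multiplet of $b_{0\sigma}F$ would reach $D=N+1$ with only $N$ electrons of the opposite spin.

The factor $x-y+\epsilon$ in (17) vanishes in only two cases. One is $(x,y,\epsilon)=(1,0,-1)$. The other is $(L-1,L,+1)$ at half filling, where it forces $\tilde w_L=0$.

For every other $(x,\epsilon)$, the two equations (17) say that $\tilde g(v)=\sum_y\tilde w_y/(v-y)$ vanishes at $v=x+\epsilon$. This gives zeros at $2,4,\dots,2N-2$, and also at $2N$ if $2N<L$. The function $\tilde g$ has at most one more pole than this number of zeros, and it behaves as $1/v$ at infinity. Therefore

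$$\tilde g(v)=\frac{v-2N}{v-L}\,g(v).\tag{18}$$

Equations (11), (12), (14) and (18) are the complete band-edge Green functions of $\Psi$ on a finite ring.

We have also found all the $p_{xy}$. In the two exceptional cases the sum rule gives $p_{xy}=\epsilon w_x\tilde g(x+\epsilon)$. Thus

$$p_{xy}=w_x\tilde w_y\,\frac{x-y}{x-y+\epsilon},\qquad\text{except}\quad p_{1,0}=\frac{2N}{(2N-1)L}\ \ (\epsilon=-1),\qquad p_{L-1,L}=\frac1{L-1}\ \ (\epsilon=+1,\ 2N=L).\tag{19}$$

To study the response functions, consider $\rho=\sum_{k\tau\sigma}m_{\tau\sigma}c^\dagger_{k-1,\tau}c_{k\sigma}$, with $k-1$ taken modulo $L$. This is the longest-wavelength Fourier mode of the charge or spin density. Summing over eigenstates $|\alpha\rangle$, define

$$S_-(\omega)=\kappa^{-1}\sum_\alpha|\langle\alpha|\rho|\Psi\rangle|^2\,\delta(\omega-E_\alpha+E_\Psi),$$

and define $S_+$ in the same way with $\rho^\dagger$.

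Being a sum of on-site bilinears, $\rho$ commutes with $D$. Only its $k=0$ term, $B=\sum_{\{x,y\}}B_{xy}$, fails to lower $T$ by one. Hence

$$[H,\rho]=-\frac WL\rho+WB.\tag{20}$$

The spectrum of $\rho$ is therefore that of $B$ multiplied by $W^2/(\omega+W/L)^2$, apart from possible weight at $\omega=-W/L$. We exclude such weight below.

The operator $B_{xy}$ commutes with every $J^+$. On $\mathcal M$ it projects the spins at $x$ and $y$ on their down states and removes them; for $y=0,L$ only the spin at $x$ is removed. Acting on (15), it therefore produces a single eigenstate, the lowest of the new multiplet. Put $(h_y,\lambda_y)=(1-f_y,E_y^+)$ for $y\in X$, $(1,W)$ for $y=L$, and $(1,W+U)$ for $y=0$. We find

$$S_-(\omega)=\sum_{x\in X}\ \sum_{y\in X\cup\{0,L\}}p_{xy}\,\frac{W^2(1-f_x)h_y}{(\lambda_y-E_x^-)^2}\ \delta\Big(\omega+\frac WL-\lambda_y+E_x^-\Big).\tag{21}$$

For $S_+$ we need the action of $B_{xy}^\dagger$ on $\mathcal M$. Each doublet in this operator changes a spin by $\pm\frac12$. If $r$ of them reduce a spin, the changes of $T_c$ listed above show that the lowest value of $T$ in the new multiplet is $T_F+1+(r-1)L$. So $r=0$ is impossible. For $r=2$, two up spins $x,y\in X$ are removed, with a squared amplitude that we call $\kappa p'_{xy}$.

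The states with $T=T_F+1$ form one singlet and one triplet of the electron spin. So for $r=1$ the new multiplet must be that of $\Xi=\rho^\dagger F$. By (13), $LD_0\Xi=(N^2-\epsilon)\Xi$. The $r=1$ part thus removes an up spin at a single point $x_*\in X$, and its second label is $y_*=x_*-\epsilon\notin X$. If $0<y_*<L$, it also creates a down spin at $y_*$. Call its squared amplitude $\kappa\beta$.

To fix these constants, take the expectation of $[B^\dagger,B]$ in the state of $\mathcal M$ whose up spins are marked by $\chi_x=1$, with $\chi_x=0$ otherwise. This state is an electron-spin singlet, so the expectation is $\kappa\langle n_{0\sigma}-n_{L-1,\sigma}\rangle$. Hence

$$\sum_{x,y}p_{xy}(1-\chi_x)(1-\chi_y)-\sum_{x<y}p'_{xy}\chi_x\chi_y-\beta\chi_{x_*}=1-\sum_{x\in X}(w_x+\tilde w_x)\chi_x .$$

The quadratic terms give $p'_{xy}=p_{xy}+p_{yx}$. The linear terms, together with (17), give $\beta\delta_{x,x_*}=-\epsilon\,\tilde w_x\,g(x-\epsilon)$. Since $g$ vanishes at $2,\dots,2N-2$, we obtain

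$$(x_*,y_*)=\begin{cases}(1,0)&\text{spin},\\(2N-1,\,2N)&\text{charge},\end{cases}\qquad \beta=\frac1{x_*(L-x_*)}.\tag{22}$$

Using the adjoint of (20), we arrive at

$$\begin{aligned}S_+(\omega)={}&\sum_{x,y\in X}p_{xy}\,\frac{4W^2f_xf_y}{(\Delta_x+\Delta_y)^2}\ \delta\Big(\omega-\frac WL-\frac{\Delta_x+\Delta_y}2\Big)\\&+\beta W^2f_{x_*}\sum_{\pm}\frac{f^\pm_{y_*}}{(E^\pm_{y_*}-E^-_{x_*})^2}\ \delta\Big(\omega-\frac WL-E^\pm_{y_*}+E^-_{x_*}\Big),\end{aligned}\tag{23}$$

where $f^+=f$ and $f^-=1-f$.

It remains to show that no weight was lost in dividing by $\omega\pm W/L$. Let $\Pi$ project on the orthogonal complement of the multiplets reached by $B$ from $\mathcal M$. On $\mathcal M$, the map $\Pi\rho$ commutes with $D$ and shifts $T$ by a constant. It annihilates $F$, because $\rho F=BF$, and so it annihilates all of $\mathcal M$. The same argument applies to $\rho^\dagger$, because $\beta\ne0$ places $\Xi$ in a multiplet reached by $B^\dagger$.

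Within the multiplets that are reached, the divisor is positive on the lowest level, and hence on all levels, with one exception. The exception is the multiplet of $\Xi$ in the spin channel. There the divisor is $-E_1^-$ on the lowest level and positive on the others, since $E_1^-\le\sqrt{UW}/L<\Delta_x$. So (21) and (23) are complete. For $L=2$, both give the total charge weight $1-U/\sqrt{U^2+W^2}$ of the two-site problem.

We now let $L\to\infty$ with $2N/L\to n\in(0,1]$. From (14) and (18), the measures converge weakly to

$$d\mu=\frac{ds}{\pi\sqrt{s(n-s)}}\quad(0<s<n),\qquad d\tilde\mu=\frac{n-s}{1-s}\,d\mu+\sqrt{1-n}\;\delta(s-1)\,ds .$$

The spectral function at the bottom of the band is then

$$A(E)=\frac{|W-E|}{\pi W}\sqrt{\frac{W+U-E}{E\,[\,nUW-E(W+U-E)\,]}},\qquad 0<E(W+U-E)<nUW,\tag{24}$$

and it vanishes elsewhere. At the top of the band, a sharp peak of weight $\sqrt{1-n}$ survives at the bare energy $W$ for every $U$. Equations (11) and (12) give $(1-WG)(1+W\tilde G)=1$, which says that the two edges have the same self-energy $\Sigma=z-1/G$.

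At half filling,

$$G(z)=\frac1W\left[1-\sqrt{\frac{(z-W)(z-W-U)}{z(z-U)}}\right].\tag{25}$$

With $\zeta=z-(W+U)/2$, the self-energy is

$$\Sigma-\frac U2=\frac{\zeta^2+\frac{U^2-W^2}4-\sqrt{\big[\zeta^2-\frac{(W+U)^2}4\big]\big[\zeta^2-\frac{(W-U)^2}4\big]}}{2\zeta}=\cfrac{U^2/4}{\zeta-\cfrac{W^2/4}{\zeta-\cfrac{U^2/4}{\zeta-\cdots}}}.\tag{26}$$

The root behaves as $\zeta^2$ at infinity and equals $-|U^2-W^2|/4$ at $\zeta=0$. Hence $\Sigma$ has a midgap pole of weight $(U^2-W^2)/4$ for $U>W$, and none for $U<W$.

The continued fraction describes a semi-infinite Su-Schrieffer-Heeger chain with alternating hoppings $U/2$ and $W/2$, and the pole is its boundary zero mode. Sen, Wong and Mitchell [12] proposed such a picture of the Mott transition from numerical dynamical mean-field data. Here it holds exactly, at the zone boundary.

In the structure factors, the ratio $(x-y)/(x-y+\epsilon)$ is bounded and tends to one away from the diagonal, which carries no limiting mass. Thus $p_{xy}$ converges weakly to $\mu\otimes\tilde\mu$. For $n<1$ or $U\ne W$, the double sums become integrals of bounded continuous functions.

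The terms with $x_*$ or an exceptional $p_{xy}$ must be taken separately. Using $f(1-f)=U^2s(1-s)/\Delta^2$ and $dE^-/ds=UW/\Delta$, one finds that they tend to $\eta_\pm\delta(\omega)$, with the following values.

- In the metal ($n<1$, or $2N=L$ and $U<W$), $\eta_+=1$ and $\eta_-=0$ in both channels.
- In the insulator ($2N=L$ and $U>W$), $\eta_\pm=0$ for charge and $\eta_\pm=1$ for spin.

At half filling put $s=\sin^2(\phi/2)$. Then $\Delta=|W+Ue^{i\phi}|$ and $\cos\vartheta=(W+U\cos\phi)/\Delta$, and

$$S_\pm(\omega)=\eta_\pm\delta(\omega)+\int_0^\pi\!\!\int_0^\pi\frac{d\phi\,d\phi'}{\pi^2}\,\frac{W^2(1\mp\cos\vartheta)(1\mp\cos\vartheta')}{(\Delta+\Delta')^2}\ \delta\Big(\omega-\frac{\Delta+\Delta'}2\Big).\tag{27}$$

The absorption band is $|U-W|\le\omega\le U+W$, and it is the same for charge and spin.

The total charge weight $K(L)=\int S_\pm\,d\omega$ is the quantity used in the last paper of Ref. [7] as a finite-size estimate of the Luttinger parameter. By (27), its limit is $1+U^4/64W^4+\cdots$ at weak coupling and $W^2/4U^2+\cdots$ at strong coupling. The excess over $\eta_+$ comes entirely from the gapped band.

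At the transition $U=W$, $2N=L$, the weight diverges. Put $x=L-2j+1$ and $r_j=\sqrt{(2j-1)/L}$. Then $\Delta_x=2Wr_j$, $1-f_x=(1+r_j)/2$ and $w_x=\tilde w_x=\gamma_{j-1}\gamma_{N-j}$. In (21), the terms with $y=0,L$ or with $\max(j,j')>N/2$ contribute $O(1)$. After symmetrization in $j\ne j'$, each remaining term has weight

$$\frac{1+O\!\left(j^{-1}+j'^{-1}+(j-j')^{-2}+\sqrt{(j+j')/N}\right)}{4\pi^2\sqrt{jj'}\,(\sqrt j+\sqrt{j'})^2}.$$

The error terms sum to $O(1)$. Comparing the main term with its integral gives

$$K(L)=\frac{\ln L}{2\pi^2}+O(1),\tag{28}$$

and the same law holds in the spin channel.

In summary, the electron operators at the band edges of the $1/r$ Hubbard model split into doublets and singlets of the Onsager algebra, and this solves their dynamics for every $U$. For the finite-$U$ continuation of the Gutzwiller-Jastrow ground state, we have obtained the full band-edge Green functions and the full charge and spin response at the longest wavelength. The Mott transition appears in them as the birth of a self-energy pole and as a logarithmic divergence of the fluctuations.

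Two questions are left open. We have not determined the measures in (11) and (12) at nonzero temperature. Also, the argument leading to (8) works only at the band edges, so the correlation functions at general momentum will need a further idea.

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, *ibid.* **60**, 639 (1988).

[2] F. Gebhard and A. E. Ruckenstein, Phys. Rev. Lett. **68**, 244 (1992).

[3] F. Gebhard, A. Girndt and A. E. Ruckenstein, Phys. Rev. B **49**, 10926 (1994).

[4] D. F. Wang, Q. F. Zhong and P. Coleman, Phys. Rev. B **48**, 8476 (1993).

[5] F. Göhmann and V. Inozemtsev, arXiv:cond-mat/9512071.

[6] S. Nishimoto, E. Jeckelmann, F. Gebhard and R. M. Noack, arXiv:cond-mat/0110420.

[7] F. Gebhard and Ö. Legeza, arXiv:2109.01423; F. Gebhard, K. Bauerbach and Ö. Legeza, arXiv:2503.18639.

[8] L. Dolan and M. Grady, Phys. Rev. D **25**, 1587 (1982).

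[9] B. Davies, J. Phys. A **23**, 2245 (1990); E. Date and S.-s. Roan, J. Phys. A **33**, 3275 (2000), Proposition 5 and Theorem 6. The classification is summarized in Sec. 1 of B. Hartwig, arXiv:math/0606197.

[10] R. J. Baxter, arXiv:0906.3551; N. Iorgov *et al.*, arXiv:0912.5027.

[11] V. G. Kac and A. K. Raina, *Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras* (World Scientific, 1987), Lectures 5 and 6.

[12] S. Sen, P. J. Wong and A. K. Mitchell, arXiv:2001.10526.
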